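\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\cG}{\mathbb{G}}
\newcommand{\cGh}{\widehat{\mathbb{G}}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\operatorname{B}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frakB}{\mathfrak{B}}
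\newcommand{\sphere}{S^1\backslash\mathfrak{B}}
\newcommand{\hon}{H^{\infty}(\widehat{\mathbb{G}},\mu)}
\newcommand{\plon}{\ell^{\infty}(\widehat{\mathbb{G}})}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\Qtil}{\widetilde{Q}}
\newcommand{\Vtil}{\widetilde{V}}
\newcommand{\ttil}{\tilde{t}}

\begin{document}

\begin{center}
{\LARGE\bf A short identification of the Poisson boundary \vspace{2mm}\\
of orthogonal discrete quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent By a theorem of Vaes and Vander Vennet, the Poisson boundary of the dual of $A_o(F)$ is a higher dimensional Podle\'s sphere. We derive this theorem, for every generating measure, from a maximum principle and a first order scalar recursion. Izumi's theorem on $\SU_q(2)$ is not used and comes out as a special case.
\end{abstract}

\section*{Introduction}

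Poisson boundaries of discrete quantum groups go back to Izumi \cite{Iz}, who found that the boundary of the dual of $\SU_q(2)$ is the Podle\'s sphere. Vaes and Vander Vennet \cite[Theorem 5.2]{VVV} extended this to the universal orthogonal quantum groups $A_o(F)$ of \cite{VDW}. The boundary is then the $S^1$-invariant part $\sphere$ of the algebra linking $A_o(F)$ with $\SU_q(2)$, and the isomorphism is a Poisson integral $\Phi$.

The difficulty is to show that $\Phi$ is multiplicative and surjective. In \cite{VVV}, multiplicativity is reduced to Izumi's theorem by computing $\Phi^*\Phi$ on every spectral subspace. Surjectivity comes from Hayashi's ergodicity theorem \cite{Ha} and the multiplicity bound of Izumi, Neshveyev and Tuset \cite{INT}.

Several other routes are available. For $\SU_q(2)$, one can use the convergence of Berezin transforms \cite{INT}, or Tomatsu's characterization of coideals of quotient type \cite{To}. The result can then be transported to $A_o(F)$ by the general theorem of De Rijdt and Vander Vennet \cite{DRVV}. Neshveyev and Yamashita \cite{NY} characterize the boundary by a universal property of tensor functors. Finally, Vaes and Vergnioux \cite{VVe} realize the Poisson boundary on a quantum space of ends, which Habbestad and Neshveyev \cite{HN} describe through the Cuntz--Pimsner algebra of a Temperley--Lieb subproduct system.

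In Theorem \ref{thm.main}, we prove the result of Vaes and Vander Vennet without any of these theorems. The algebra $\sphere$ is generated by the entries of one projection $p$, so that multiplicativity amounts to saying that $\Phi$ sends $p$ to a projection. Each block of the image of $p$ is given by two scalars, and two linear relations between them show that these scalars tend to $1$ and $0$. We then observe that the norms of the blocks of a harmonic element increase. This maximum principle turns the asymptotic projection into a true one, and it also gives surjectivity. Apart from general operator algebra and quantum group theory, we only use the fusion rules of $A_o(F)$ and the constructions needed to state the theorem.

Some ingredients are borrowed. The formal properties of $\Phi$ in Proposition \ref{prop.equiv} are those of \cite{Iz,VVV}. The independence of the measure in Lemma \ref{lem.max} is from \cite{INT}, and we prove it by the classical extreme point argument of Choquet--Deny type. The plan of obtaining surjectivity by counting multiplicities is also from \cite{INT}, and expectations like the map $E$ below are used in \cite{NY}. The closest relative of Lemma \ref{lem.key} is \cite{HN}, where the matrix entries of the Jones--Wenzl projections, taken modulo compacts, realize the sphere. Our contribution is the direct comparison of these projections with the Poisson integral, and its combination with the maximum principle.

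The Martin boundary is deduced in \cite[Section 6]{VVV} from Theorem \ref{thm.main} and \cite{VVe}. We have nothing to add to that deduction.

\section{Preliminaries}

We follow the conventions of \cite{VVV} and refer to \cite{NT} for the general theory. We use leg numbering, and $\langle S\rangle$ is the linear span of a set $S$.

\subsection*{The orthogonal quantum groups}

Throughout, $n\geq 2$ and $F\in\GL(n,\C)$ satisfies $F\overline F=\pm1$. The compact quantum group $\cG=A_o(F)$ is generated by a unitary representation $U$ on $\C^n$, subject to $U=F\overline UF^{-1}$. Its Haar state is $h$. If $(\xi_i)$ is the standard basis, the vector $t=\sum_i\xi_i\ot F\xi_i$ is invariant. We exclude $\cG\cong\SU_{\pm1}(2)$. There is then a unique $q$ with
$$0<|q|<1\;,\qquad F\overline F=-\sgn q\;,\qquad \Tr(F^*F)=|q|+|q|^{-1}\;,$$
and we put $r=|q|$.

By \cite{Ba}, the irreducible representations $U^x$ on $H_x$ are labeled by $x\in\N$, with $U^0=1$ and $U^1=U$. They are self-conjugate, and
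$$x\ot y\cong|x-y|\oplus(|x-y|+2)\oplus\cdots\oplus(x+y)\;.$$
Let $Q_x\in\B(H_x)$ be the positive Woronowicz matrix. One has $(Q_x\ot Q_y)S=SQ_z$ for every intertwiner $S:H_z\to H_x\ot H_y$. The quantum dimensions are
$$d_x=\Tr(Q_x)=\Tr(Q_x^{-1})=r^{-x}+r^{-x+2}+\cdots+r^x\;,$$
and we set $d_{-1}=0$. The state $\psi_x=d_x^{-1}\Tr(Q_x\,\cdot\,)$ on $\B(H_x)$ satisfies
\begin{equation}\label{eq.psi}
(\id\ot h)\bigl(U^x(A\ot1)(U^x)^*\bigr)=\psi_x(A)1\;.
\end{equation}
For an isometric intertwiner $V:H_z\to H_x\ot H_y$, we have the usual trace formulae
\begin{equation}\label{eq.trace}
(\psi_x\ot\psi_y)(VAV^*)=\frac{d_z}{d_xd_y}\,\psi_z(A)\;,\qquad(\id\ot\psi_y)(VV^*)=\frac{d_z}{d_xd_y}\,1\;.
\end{equation}

\subsection*{Duals, actions and spectral subspaces}

The von Neumann algebra $\plon$ consists of the bounded sequences $a=(a_x)$ with $a_x\in\B(H_x)$. Its comultiplication is determined by $\deh(a)S=Sa_z$ for all intertwiners $S:H_z\to H_x\ot H_y$. The adjoint action $\al_\cG$ of $\cG$ on $\plon$ is given on the block $x$ by $A\mapsto U^x(A\ot1)(U^x)^*$.

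Let $\delta:N\to N\ot L^\infty(\cG)$ be an action on a von Neumann algebra. The spectral subspace $N_x$ consists of the $a\in N$ with $\delta(a)\in N\ot\mathcal C(\cG)_x$, where $\mathcal C(\cG)_x$ is the span of the coefficients of $U^x$. For every action, the $N_x$ span a weak$^*$ dense subspace of $N$ (see e.g.\ \cite[Section 1.2]{HHN}).

\section{The Poisson boundary and a maximum principle}

Define the Markov operators $P_x=(\id\ot\psi_x)\deh$ on $\plon$. By \eqref{eq.trace},
$$P_xP_y=\sum_{z\subset x\ot y}\frac{d_z}{d_xd_y}\,P_z\;,$$
so that they commute. For a probability measure $\mu$ on $\N$, put $P_\mu=\sum_x\mu(x)P_x$. Then $P_\mu^k=P_{\mu^{*k}}$, where $\mu^{*k}$ is the convolution power. We fix a \emph{generating} $\mu$, meaning that every $x$ lies in the support of some $\mu^{*k}$, $k \geq 1$.

\begin{definition}[\cite{Iz}, Section 2.5]
The \emph{Poisson boundary} is the weak$^*$ closed operator system $\hon=\{a\in\plon\mid P_\mu(a)=a\}$. It is a von Neumann algebra for the product
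$$a\cdot b=\lim_{m\to\infty}\frac1m\sum_{k=1}^mP_\mu^k(ab)\;,$$
where the limit is taken in each block. The restrictions of $\al_\cG$ and of $\al_{\cGh}:=\deh$ are actions of $\cG$ and $\cGh$ on $\hon$.
\end{definition}

\begin{lemma}[Maximum principle]\label{lem.max}
Every $a\in\hon$ satisfies $P_1(a)=a$ and
$$\|a_0\|\leq\|a_1\|\leq\|a_2\|\leq\cdots\;.$$
\end{lemma}

\begin{proof}
The unit ball $K$ of $\hon$ is convex and weak$^*$ compact. It is preserved by every $P_x$, because $P_x$ commutes with $P_\mu$. Choose $k$ with $\mu^{*k}(1)>0$. If $a$ is an extreme point of $K$, the convex decomposition $a=\sum_x\mu^{*k}(x)P_x(a)$ forces $P_1(a)=a$. Since $P_1$ is normal, the Krein--Milman theorem gives $P_1(a)=a$ for all $a\in K$.

With isometric intertwiners $V_z:H_z\to H_y\ot H_1$, this equation reads
$$a_y=\sum_{z\subset y\ot1}(\id\ot\psi_1)(V_za_zV_z^*)\;.$$
By \eqref{eq.trace}, the completely positive map applied here to $a_z$ has norm $d_z/(d_1d_y)$. Taking norms and using $d_1d_y=d_{y+1}+d_{y-1}$, we get
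$$d_{y+1}\bigl(\|a_{y+1}\|-\|a_y\|\bigr)\;\geq\;d_{y-1}\bigl(\|a_y\|-\|a_{y-1}\|\bigr)\;,$$
where the right hand side is $0$ for $y=0$. The lemma follows by induction.
\end{proof}

\section{Monoidal equivalence}

Recall that $\SU_q(2)=A_o(F_q)$, where
$$F_q=\begin{pmatrix}0&r^{1/2}\\-(\sgn q)\,r^{-1/2}&0\end{pmatrix}\;.$$
Objects belonging to $\SU_q(2)$ carry a tilde. In particular,
\begin{equation}\label{eq.suq}
\Qtil_1=\diag(r^{-1},r)\;,\qquad\ttil=r^{1/2}\,\xi_2\ot\xi_1-(\sgn q)\,r^{-1/2}\,\xi_1\ot\xi_2\;.
\end{equation}
Let $B$ be the universal C$^*$-algebra generated by the entries of a unitary $2$~by~$n$ matrix $Y$ with $Y=F_q\overline YF^{-1}$. The following is the description of $B$ by Bichon, De Rijdt and Vaes \cite[Sections 3 and 5]{BDRV}.

\begin{itemize}
\item There is a monoidal equivalence from $\cG$ to $\SU_q(2)$ that preserves the labels $x\in\N$. It gives linear bijections $S\mapsto\widetilde S$ between intertwiner spaces, which respect composition, adjoints and tensor products, and which send $t$ to $\ttil$.

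\item There are unitaries $X^x\in\B(H_x,\Htil_x)\ot B$, with $X^0=1$ and $X^1=Y$, whose coefficients form a basis of the $^*$-algebra $\cB$ generated by the entries of $Y$. Extend the notation to tensor products by $X^{u\ot v}=X^u_{13}X^v_{23}$. Then
\begin{equation}\label{eq.nat}
X^u(S\ot1)=(\widetilde S\ot1)X^v\quad\text{for every intertwiner}\;\;S:H_v\to H_u\;.
\end{equation}

\item The formula $(\id\ot\be_\cG)(X^x)=X^x_{12}U^x_{13}$ defines an ergodic action $\be_\cG$ of $\cG$ on $B$. Its invariant state $\om$ satisfies $(\id\ot h)\be_\cG(a)=\om(a)1$ and the orthogonality relations
\begin{equation}\label{eq.orth}
(\id\ot\om)\bigl((X^x)^*(A\ot1)X^y\bigr)=\delta_{x,y}\,d_x^{-1}\Tr(\Qtil_x^{-1}A)\,1\quad\text{for}\;\;A\in\B(\Htil_y,\Htil_x)\;.
\end{equation}

\item Let $\frakB$ be the von Neumann algebra generated by $B$ in the GNS representation of $\om$. Then $\om$ is faithful on $\frakB$, and $\be_\cG$ extends to $\frakB$.
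\end{itemize}

\section{Identification of the Poisson boundary}

The circle acts on $B$ by $(\id\ot\rho_\lambda)(Y)=\diag(\lambda,\overline\lambda)\,Y$. By \eqref{eq.nat},
\begin{equation}\label{eq.rho}
(\id\ot\rho_\lambda)(X^x)=(\pi_x(\lambda)\ot1)X^x\;,
\end{equation}
where $\pi_x$ is the restriction of $\widetilde U^x$ to $S^1\subset\SU_q(2)$, with weights $x,x-2,\ldots,-x$. So $\rho$ preserves $\om$ and extends to $\frakB$.

\begin{definition}[\cite{VVV}]
The \emph{higher dimensional Podle\'s sphere} $\sphere$ is the fixed point algebra of $\rho$ in $\frakB$. The action $\be_{\cGh}:\frakB\to\plon\ot\frakB$ and the \emph{Poisson integral} (or generalized Izumi operator) $\Phi:\frakB\to\plon$ are given by
$$\be_{\cGh}(a)=\bigl((X^x)^*(1\ot a)X^x\bigr)_{x\in\N}\;,\qquad\Phi=(\id\ot\om)\be_{\cGh}\;.$$
\end{definition}

The map $\Phi$ is normal, unital and completely positive, and we write $\Phi_x(a)=\Phi(a)_x$. By \eqref{eq.rho}, both $\be_\cG$ and $\be_{\cGh}$ commute with $\rho$. They therefore restrict to $\sphere$.

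\begin{theorem}[Vaes and Vander Vennet]\label{thm.main}
Let $\cG=A_o(F)$, with $\cG\not\cong\SU_{\pm1}(2)$, and let $\mu$ be any generating probability measure on $\N$. Then $\Phi$ restricts to a $^*$-isomorphism of $\sphere$ onto $\hon$, which carries $\be_\cG$ to $\al_\cG$ and $\be_{\cGh}$ to $\al_{\cGh}$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item We check that $\Phi$ is equivariant and takes harmonic values.
\item We prove that $\Phi$ is multiplicative on $\sphere$, by testing it on one projection.
\item We bound the spectral subspaces of $\hon$ with the maximum principle.
\end{itemize}

\subsection*{Equivariance and harmonicity}

\begin{proposition}\label{prop.equiv}
We have $(\Phi\ot\id)\be_\cG=\al_\cG\Phi$ and $(\id\ot\Phi)\be_{\cGh}=\deh\Phi$. The range of $\Phi$ is contained in $\hon$.
\end{proposition}

\begin{proof}
For the first formula, apply $\om$ to the second leg of
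$$(\id\ot\be_\cG)\bigl((X^x)^*(1\ot a)X^x\bigr)=(U^x_{13})^*(X^x_{12})^*\,\be_\cG(a)_{23}\,X^x_{12}U^x_{13}\;.$$
This yields $\Phi_x(a)\ot1=(U^x)^*\,(\Phi_x\ot\id)\be_\cG(a)\,U^x$, as required.

The block $(x,y)$ of $(\id\ot\Phi)\be_{\cGh}(a)$ is $T=(\id\ot\om)\bigl((X^{x\ot y})^*(1\ot a)X^{x\ot y}\bigr)$. By \eqref{eq.nat}, $TS=S\Phi_z(a)$ for every intertwiner $S:H_z\to H_x\ot H_y$. This is the second formula.

Applying $\id\ot h$ to the first formula and using \eqref{eq.psi}, we find $\psi_y\Phi_y=\om$. The second formula then gives $P_y\Phi=(\id\ot\psi_y\Phi_y)\be_{\cGh}=\Phi$ for all $y$.
\end{proof}

\subsection*{Multiplicativity of the Poisson integral}

Put $e=\diag(0,1)\in\B(\Htil_1)$ and consider the projection
$$p=Y^*(e\ot1)Y\in\M_n(\C)\ot\frakB\;.$$

\begin{lemma}\label{lem.gen}
The entries $p_{ij}$ generate the von Neumann algebra $\sphere$.
\end{lemma}

\begin{proof}
Let $L$ be the span of the second row of $Y$, so that the $p_{ij}$ span $\langle L^*L\rangle$. Since $YF=F_q\overline Y$, the first row spans $L^*$. Hence $\cB$ is spanned by the words in elements of $L$ and $L^*$. As $\rho_\lambda$ acts by $\overline\lambda$ on $L$ and by $\lambda$ on $L^*$, the invariant part of $\cB$ is spanned by the \emph{balanced} words, those with equally many letters of both kinds. Averaging over $S^1$ shows that this part is weak$^*$ dense in $\sphere$.

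The relation $Y^*Y=1$ gives $\langle LL^*\rangle\subset\C1+\langle L^*L\rangle$ and $\langle L^*L\rangle\subset\C1+\langle LL^*\rangle$. So, modulo shorter balanced words, adjacent factors $L$ and $L^*$ can be interchanged, and every balanced word of length $2k$ lies in $\langle(L^*L)^k\rangle$. By induction on $k$, it belongs to the unital algebra generated by the $p_{ij}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem.key}
Let $\eta_y=(\id\ot\Phi_y)(p)\in\B(H_1\ot H_y)$, and let $f_y$ be the projection of $H_1\ot H_y$ onto its subrepresentation $y+1$. Then $\|\eta_y-f_y\|\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
For tensor products $u,v$ of irreducibles and $A\in\B(\Htil_v,\Htil_u)$, write
$$E(A)=(\id\ot\om)\bigl((X^u)^*(A\ot1)X^v\bigr)\in\B(H_v,H_u)\;.$$
Then $\eta_y=E(e\ot1)$, where $u=v=1\ot y$. By \eqref{eq.nat} and the unitarity of $X^1$, we have, for all intertwiners $S$ and $T$,
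\begin{equation}\label{eq.E}
E(\widetilde SA\widetilde T)=S\,E(A)\,T\;,\qquad E(1\ot A)=1\ot E(A)\;.
\end{equation}
Choose isometric intertwiners $V_\pm:H_{y\pm1}\to H_1\ot H_y$, with $V_-=0$ if $y=0$. By \eqref{eq.E} and \eqref{eq.orth}, $V_\mp^*\eta_yV_\pm=0$ and $V_\pm^*\eta_yV_\pm$ is scalar. Thus
$$\eta_y=\sigma_y\,f_y+\tau_y\,(1-f_y)\quad\text{with}\;\;\sigma_y,\tau_y\in[0,1]\;,$$
where we put $\tau_0=0$. We find two relations between these scalars.

\smallskip
\emph{Taking a trace.} By \eqref{eq.orth}, the numbers $d_{y+1}\sigma_y$ and $d_{y-1}\tau_y$ are equal to
$$\Tr\bigl(\Qtil_{y\pm1}^{-1}\Vtil_\pm^*(e\ot1)\Vtil_\pm\bigr)=\Tr\bigl((\Qtil_1^{-1}e\ot\Qtil_y^{-1})\Vtil_\pm\Vtil_\pm^*\bigr)\;.$$
Since $\Tr(\Qtil_1^{-1}e)=r^{-1}$, their sum is
\begin{equation}\label{eq.one}
d_{y+1}\sigma_y+d_{y-1}\tau_y=r^{-1}d_y\;.
\end{equation}

\emph{Moving $e$ across $\ttil$.} The intertwiner $W=(1\ot V_+^*)(t\ot1):H_y\to H_1\ot H_{y+1}$ is non-zero, because $F$ is invertible. Its range is the subrepresentation $y$, so that $\eta_{y+1}W=\tau_{y+1}W$. By \eqref{eq.suq}, $(e\ot1)\ttil=(1\ot(1-e))\ttil$, and hence
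$$(e\ot1)\widetilde W=(1\ot\Vtil_+^*)\bigl(1\ot(1-e)\ot1\bigr)(\ttil\ot1)\;.$$
Applying $E$ and using \eqref{eq.E}, we get
$$\eta_{y+1}W=(1\ot V_+^*)\bigl(1\ot(1-\eta_y)\bigr)(t\ot1)=(1-\sigma_y)W\;.$$
Therefore
\begin{equation}\label{eq.two}
\sigma_y=1-\tau_{y+1}\;.
\end{equation}

Insert \eqref{eq.two} in \eqref{eq.one}. As $d_{y+1}=r^{-1}d_y+r^{y+1}$, the result is
$$d_{y+1}\tau_{y+1}=d_{y-1}\tau_y+r^{y+1}\leq d_y\tau_y+r^{y+1}\;.$$
So $d_y\tau_y\leq r/(1-r)$ for all $y$. Since $d_y\to\infty$, we obtain $\tau_y\to0$, and then $\sigma_y\to1$ by \eqref{eq.two}.
\end{proof}

\begin{proposition}\label{prop.mult}
The map $\Phi:\sphere\to\hon$ is a $^*$-homomorphism.
\end{proposition}

\begin{proof}
Let $\eta=(\id\ot\Phi)(p)\in\M_n(\C)\ot\hon$ and $P=\id\ot P_\mu$. We have $0\leq\eta\leq1$ and $P(\eta)=\eta$. The Schwarz inequality gives $\eta^2\leq P^k(\eta^2)\leq P^k(\eta)=\eta$ for all $k$. Hence $\eta^2\leq\eta\cdot\eta\leq\eta$, that is,
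$$0\leq\eta-\eta\cdot\eta\leq\eta-\eta^2\;.$$
By Lemma \ref{lem.key}, the blocks of the right hand side tend to $0$ in norm. So the entries of $\eta-\eta\cdot\eta$ are harmonic elements whose blocks tend to $0$. They vanish by Lemma \ref{lem.max}.

Thus $\eta\cdot\eta=\eta$. On the diagonal, this says that
$$\sum_i\Phi(p_{ij})^*\cdot\Phi(p_{ij})=\Phi(p_{jj})=\sum_i\Phi(p_{ij}^*p_{ij})\;.$$
The Schwarz inequality for $\Phi:\frakB\to\hon$ holds term by term, so it is an equality for every $p_{ij}$, and thus also for $p_{ij}^*=p_{ji}$. By Choi's theorem \cite{Ch}, the $p_{ij}$ lie in the multiplicative domain of $\Phi$. This domain is a von Neumann algebra because $\Phi$ is normal. By Lemma \ref{lem.gen}, it contains $\sphere$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.main}}

\begin{proof}
By Propositions \ref{prop.equiv} and \ref{prop.mult}, $\Phi:\sphere\to\hon$ is a normal $^*$-homomorphism, equivariant for both actions. It is injective, since $\Phi(a)=0$ implies $\om(a^*a)=\Phi_0(a^*a)=0$. Its range is weak$^*$ closed, so it suffices to show that the range contains every spectral subspace $\hon_x$.

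Let $Z\subset\hon_x$ be a finite dimensional subspace. By Lemma \ref{lem.max}, the subspaces $\{a\in Z\mid a_y=0\}$ decrease with $y$. Their intersection is zero, so one of them is zero. For this $y$, the map $a\mapsto a_y$ embeds $Z$ into the spectral subspace $\B(H_y)_x$. The adjoint action on $\B(H_y)$ is the representation $y\ot y\cong0\oplus2\oplus\cdots\oplus2y$. We conclude that
$$\hon_x=\{0\}\;\;\text{for odd}\;x\;,\qquad\dim\hon_x\leq\dim H_x\;\;\text{for even}\;x\;.$$

For even $x$, take a non-zero vector $\xi\in\Htil_x$ of weight $0$. By \eqref{eq.rho}, the coefficients $(\xi^*\ot1)X^x(\zeta\ot1)$, $\zeta\in H_x$, belong to $(\sphere)_x$, and they form a space of dimension $\dim H_x$. Being injective and equivariant, $\Phi$ maps this space onto $\hon_x$.
\end{proof}

\end{document}
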